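# A short proof of weak convergence for the function-indexed integrated periodogram of stable processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can, Mikosch and Samorodnitsky studied the integrated periodogram of a linear process with symmetric $\alpha$-stable innovations, uniformly over classes of weight functions. We derive their main theorem, which concerns $\alpha\in(0,1)$, from one elementary inequality for truncated innovations. The proof needs neither their compactness assumption nor their logarithmic summability condition, and the hypothesis that remains is necessary. Their companion theorem for $\alpha\in[1,2)$ is false as stated. We give a counterexample and prove a corrected version from the same inequality, without chaining. The passage to linear processes reduces to a fourth moment estimate.

## 1. Introduction

A time series with infinite variance has no spectral density, but the statistics of spectral analysis can still be computed from it, and one would like to know their limit laws. A standard model is the linear process
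$$
X_t=\sum_{j\in\mathbb Z}\psi_j\varepsilon_{t-j},\qquad t\in\mathbb Z .
$$
Throughout, the $\varepsilon_t$ are i.i.d. symmetric $\alpha$-stable (S$\alpha$S), with $Ee^{iu\varepsilon_1}=e^{-|u|^\alpha}$ and $0<\alpha<2$. The *periodogram* and the *integrated periodogram* are
$$
I_{n,X}(\lambda)=\frac1n\Big|\sum_{t=1}^nX_te^{-i\lambda t}\Big|^2,\qquad J_{n,X}(f)=\int_0^\pi I_{n,X}(\lambda)f(\lambda)\,d\lambda .
$$
Indicator functions $f$ lead to goodness-of-fit tests, and reciprocals of power transfer functions lead to Whittle's estimator. Both applications call for limit theorems that are uniform over a class of functions.

For finite variance, such theorems are due to Dahlhaus [4] and to Mikosch and Norvaiša [11]. For infinite variance, Davis and Resnick [5] found the joint limit of finitely many sample autocovariances. Whittle's estimator was treated in [10], and the class of indicators by Klüppelberg and Mikosch [8].

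The work closest to ours is that of Can, Mikosch and Samorodnitsky [3], who consider general classes. Their arguments rest on a tail bound of Rosiński and Woyczyński [13] for stable quadratic forms. A logarithm in that bound leads them to the space $\ell^\alpha\log\ell$ of sequences with $\sum_j|a_j|^\alpha(1+\log^+(1/|a_j|))<\infty$. They combine the bound with a Cauchy randomization when $\alpha<1$, and with chaining when $\alpha\ge1$. For linear processes they also use results from [12] on the maximum of the periodogram.

The aim of this paper is to replace these tools by one observation. With probability tending to one, none of $|\varepsilon_1|,\dots,|\varepsilon_n|$ exceeds the normalizing constant $b_n=(n\log n)^{1/\alpha}$. An innovation truncated at $b_n$ has $\alpha$th absolute moment $O(\log n)$, and this factor cancels the logarithm in $b_n^\alpha$. A union bound then controls the quadratic forms by the plain $\ell^\alpha$ norm of their coefficients. Our results compare with [3] as follows.

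- The finite-dimensional convergence ([3], Theorem 3.2) holds on all of $\ell^\alpha$.
- The main theorem ([3], Theorem 3.5) holds for every class whose envelope is in $\ell^\alpha$, and this condition is necessary.
- The theorem for $\alpha\in[1,2)$ ([3], Theorem 3.7) fails as stated. We prove its conclusion under a weaker entropy condition and an added envelope condition, which is necessary up to a logarithmic factor.
- The extension to linear processes ([3], Lemma 4.1) holds under a weaker assumption on the filter.

Truncation and conditioning on the moduli of symmetric variables are standard techniques, as is the use of hypercontractivity to bound a maximum; see [5, 6, 9]. The dyadic blocks of Section 3.3 are taken from [3], which follows [8].

Section 2 fixes the notation. Section 3 deals with i.i.d. observations: finite-dimensional distributions in Section 3.1, the case $\alpha<1$ in Section 3.2, and the case $\alpha\ge1$ in Section 3.3. Section 4 covers linear processes. The Appendix contains the two moment estimates. It also proves the case of the Davis–Resnick theorem that we use, so that no result on stable quadratic forms is assumed.

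## 2. Preliminaries on the periodogram

We take $n\ge3$. The letter $C$ denotes constants that do not depend on $n$ or on any summation index. We use the classical fact that $x^\alpha P(|\varepsilon_1|>x)\to c_\alpha\in(0,\infty)$ as $x\to\infty$. In particular,
$$
P(|\varepsilon_1|>x)\le Cx^{-\alpha},\qquad x>0. \tag{2.1}
$$

Put
$$
\gamma_{n,X}(0)=\frac1n\sum_{t=1}^nX_t^2,\qquad
\Gamma_n=n^{-2/\alpha}\sum_{t=1}^n\varepsilon_t^2,\qquad
Z_{n,j}=b_n^{-1}\sum_{t=1}^{n-j}\varepsilon_t\varepsilon_{t+j},\quad j\ge1,
$$
with $Z_{n,j}=0$ for $j\ge n$. For a real sequence $\mathbf a=(a_j)_{j\ge1}$, define
$$
Q_n(\mathbf a)=\sum_{j\ge1}a_jZ_{n,j},\qquad \widetilde Q_n(\mathbf a)=Q_n(\mathbf a)/\Gamma_n .
$$
These are the processes called $X_n$ and $\widetilde X_n$ in [3].

For $f\in L^2[0,\pi]$, let $a_j(f)=\int_0^\pi\cos(j\lambda)f(\lambda)\,d\lambda$ and $\mathbf a(f)=(a_j(f))_{j\ge1}$. Write $\widetilde J_{n,\varepsilon}=J_{n,\varepsilon}/\gamma_{n,\varepsilon}(0)$. Expanding the square in the periodogram gives
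$$
\begin{aligned}
nb_n^{-1}\,[J_{n,\varepsilon}(f)-a_0(f)\gamma_{n,\varepsilon}(0)]&=2Q_n(\mathbf a(f)),\\
(n/\log n)^{1/\alpha}\,[\widetilde J_{n,\varepsilon}(f)-a_0(f)]&=2\widetilde Q_n(\mathbf a(f)).
\end{aligned}\tag{2.2}
$$

The *envelope* of a set $\mathcal A$ of sequences is $\mathbf A=(A_j)$, where $A_j=\sup_{\mathbf a\in\mathcal A}|a_j|$. When every $A_j$ is finite, let $\mathbb B(\mathcal A)$ be the closed linear span of the coordinate maps $\mathbf a\mapsto a_j$ in the supremum norm $\|\cdot\|_{\mathcal A}$. This is a separable Banach space, and it contains $Q_n$.

Write $\mathbb C(\cdot)$ for the bounded continuous functions with the supremum norm. For any topology on $\mathcal A$ that makes the coordinates continuous, $\mathbb B(\mathcal A)$ is a closed subspace of $\mathbb C(\mathcal A)$. Likewise, for $\mathcal F\subset L^2[0,\pi]$, composition with $f\mapsto\mathbf a(f)$ embeds $\mathbb B(\mathbf a(\mathcal F))$ isometrically in $\mathbb C(\mathcal F)$. It is therefore enough to prove weak convergence in $\mathbb B$.

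Finally, let $\xi_t=\varepsilon_tI_{\{|\varepsilon_t|\le b_n\}}$. Define $Z'_{n,j}$ and $Q_n'$ as above, with $\xi_t$ in place of $\varepsilon_t$. By (2.1),
$$
P(\xi_t\ne\varepsilon_t\text{ for some }1\le t\le n)\le C/\log n\to0. \tag{2.3}
$$
The quantity that controls these forms is
$$
S_{n,r}(\mathbf a)=b_n^{-1}\Big(\sum_{1\le s<t\le n}|a_{t-s}\xi_s\xi_t|^r\Big)^{1/r}.
$$
Lemma A.1 shows that
$$
E\,S_{n,r}(\mathbf a)^p\le C\|\mathbf a\|_\alpha^p,\qquad 0<p<\alpha<r. \tag{2.4}
$$
We use $r=1$ when $\alpha<1$. The choice $r=2$ gives Lemma A.2: if $\mathcal G$ consists of $N$ sequences and has envelope $\mathbf A$, then
$$
E\max_{\mathbf a\in\mathcal G}|Q_n'(\mathbf a)|^p\le C(1+\log N)^p\,\|\mathbf A\|_\alpha^p,\qquad 0<p<\alpha. \tag{2.5}
$$
Both constants depend only on the exponents.

## 3. The i.i.d. case

### 3.1. Finite-dimensional distributions

Finitely many lags are covered by the following result, which is proved in the Appendix.

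**Lemma 3.1** (Davis and Resnick [5]). *There are independent random variables $Y_0,Y_1,\dots$, with $Y_0$ positive $\alpha/2$-stable and $Y_1,Y_2,\dots$ i.i.d. nondegenerate S$\alpha$S, such that for every $m$,*
$$
(\Gamma_n,Z_{n,1},\dots,Z_{n,m})\Longrightarrow(Y_0,Y_1,\dots,Y_m).
$$

For $\mathbf a\in\ell^\alpha$, set $Y(\mathbf a)=\sum_{j\ge1}a_jY_j$ and $\widetilde Y(\mathbf a)=Y(\mathbf a)/Y_0$. The series converges a.s. by the three-series theorem. Each of our limit theorems follows from a bound on the tails
$$
T_{n,k}(\mathbf a)=\sum_{j\ge2^k}a_jZ'_{n,j}.
$$

**Lemma 3.2.** *Let $\mathcal A\subset\ell^\alpha$ have a finite envelope. Suppose that for some $p\in(0,1]$,*
$$
\delta_k:=\sup_nE\|T_{n,k}\|_{\mathcal A}^p\to0\qquad\text{as }k\to\infty. \tag{3.1}
$$
*Then $Y$ has a version in $\mathbb B(\mathcal A)$, and $(\Gamma_n,Q_n)\Rightarrow(Y_0,Y)$ in $\mathbb R\times\mathbb B(\mathcal A)$. Consequently $\widetilde Q_n\Rightarrow\widetilde Y$ in $\mathbb B(\mathcal A)$.*

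**Proof.** Let $H_k(\mathbf a)=\sum_{j<2^k}a_jY_j$. By Lemma 3.1, (2.3) and the continuous mapping theorem, as $n\to\infty$,
$$
(\Gamma_n,\,Q_n'-T_{n,k})\Rightarrow(Y_0,H_k),\qquad T_{n,k}-T_{n,l}\Rightarrow H_l-H_k .
$$
The second relation and Fatou's lemma give $E\|H_l-H_k\|_{\mathcal A}^p\le\delta_k+\delta_l$. So $(H_k)$ converges in probability in $\mathbb B(\mathcal A)$, and its limit is a version of $Y$.

Now recall [1], Theorem 4.2. In a separable metric space, suppose that $U_{n,k}\Rightarrow U_k$ for each $k$, that $U_k\Rightarrow U$, and that $\lim_k\limsup_nP(d(U_{n,k},V_n)>\eta)=0$ for every $\eta>0$. Then $V_n\Rightarrow U$.

We apply this with $U_{n,k}=(\Gamma_n,Q_n'-T_{n,k})$ and $V_n=(\Gamma_n,Q_n)$. The last hypothesis follows from (2.3), (3.1) and Markov's inequality. Division by $\Gamma_n$ is permitted because $Y_0>0$ a.s. ∎

**Theorem 3.3.** *For every $\alpha\in(0,2)$, the finite-dimensional distributions of $Q_n$ and $\widetilde Q_n$, indexed by $\ell^\alpha$, converge to those of $Y$ and $\widetilde Y$.*

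**Proof.** Let $\mathcal A\subset\ell^\alpha$ be finite, and take $p=\alpha/2$. By (2.5) with $N=1$,
$$
\delta_k\le C\sum_{\mathbf a\in\mathcal A}\Big(\sum_{j\ge2^k}|a_j|^\alpha\Big)^{1/2}\to0 .
$$
Apply Lemma 3.2. ∎

### 3.2. Weak convergence in the case $\alpha\in(0,1)$

The following is the main theorem.

**Theorem 3.4.** *Let $\alpha\in(0,1)$, and let $\mathcal A$ be any set of sequences whose envelope satisfies*
$$
\sum_{j\ge1}A_j^\alpha<\infty. \tag{3.2}
$$
*Then $Y$ and $\widetilde Y$ have versions in $\mathbb B(\mathcal A)$, and $Q_n\Rightarrow Y$ and $\widetilde Q_n\Rightarrow\widetilde Y$ in that space.*

**Proof.** By the triangle inequality, $\|T_{n,k}\|_{\mathcal A}\le S_{n,1}\big((A_jI_{\{j\ge2^k\}})_j\big)$. Since $\alpha<1$, we may use (2.4) with $r=1$ and $p=\alpha/2$. This gives
$$
\delta_k\le C\Big(\sum_{j\ge2^k}A_j^\alpha\Big)^{1/2}\to0 .
$$
Apply Lemma 3.2. ∎

This contains Theorem 3.5 of [3]. There $h(x)=|x|^\alpha\log(b+1/|x|)$ for a large constant $b>1$. The set $\mathcal A$ is assumed compact in the metric $\sum_jh(a_j-a_j')$, with $\sum_j\sup_{\mathcal A}h(a_j)<\infty$. Since $h(x)\ge|x|^\alpha\log b$, condition (3.2) holds and the coordinates are continuous. Hence the convergence takes place in $\mathbb C(\mathcal A)$, and both limits are sample-continuous.

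By (2.2), we also recover Corollary 3.6 of [3].

**Corollary 3.5.** *Let $\alpha\in(0,1)$ and $\mathcal F\subset L^2[0,\pi]$. If $\mathbf a(\mathcal F)$ satisfies (3.2), then in $\mathbb C(\mathcal F)$,*
$$
\begin{aligned}
nb_n^{-1}\,[J_{n,\varepsilon}(f)-a_0(f)\gamma_{n,\varepsilon}(0)]_{f\in\mathcal F}&\Longrightarrow2\,[Y(\mathbf a(f))]_{f\in\mathcal F},\\
(n/\log n)^{1/\alpha}\,[\widetilde J_{n,\varepsilon}(f)-a_0(f)]_{f\in\mathcal F}&\Longrightarrow2\,[\widetilde Y(\mathbf a(f))]_{f\in\mathcal F}.
\end{aligned}\tag{3.3}
$$

**Remark 3.6.** For every $\alpha\in(0,2)$ and $\mathcal A\subset\ell^\alpha$, condition (3.2) is necessary for $\|Q_n\|_{\mathcal A}$ to be bounded in probability. This is an instance of a known necessary condition for the boundedness of stable processes ([14], Chapter 10), and the argument is short.

Choose $x$ with $\limsup_nP(\|Q_n\|_{\mathcal A}>x)\le1/4$, and take any $\mathbf a^{(1)},\dots,\mathbf a^{(m)}\in\mathcal A$. By Theorem 3.3, the vector $V=(Y(\mathbf a^{(i)}))_{i\le m}$ satisfies $P(|V|_\infty>x)\le1/4$. It is a sum of independent symmetric vectors $V_j$, with $|V_j|_\infty\ge|a_j^{(j)}Y_j|$ for $j\le m$. Lévy's inequality ([9], Chapter 2) states that $P(\sup_j|V_j|_\infty>x)\le2P(|V|_\infty>x)$. Therefore
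$$
\prod_{j\le m}P(|a_j^{(j)}Y_j|\le x)\ge1/2 .
$$
Taking the infimum over the $\mathbf a^{(j)}$ shows that each $A_j$ is finite and that $\sum_jP(A_j|Y_1|>x)\le\log2$. The stable tail of $Y_1$ now gives (3.2).

### 3.3. Weak convergence in the case $\alpha\in[1,2)$

Let $B_k=\{j:2^k\le j<2^{k+1}\}$. Following [3], put
$$
\rho_k(f,g)=\max_{j\in B_k}j\,|a_j(f)-a_j(g)|,\qquad k\ge0.
$$
Let $N(\epsilon,\mathcal F,\rho_k)$ be the least number of open $\rho_k$-balls of radius $\epsilon$, centered in $\mathcal F$, that cover $\mathcal F$. Theorem 3.7 of [3] asserts (3.3) for $\alpha\in[1,2)$ under two assumptions:

(i) $\mathbf a(f)\in\ell^\alpha\log\ell$ for each $f\in\mathcal F$;

(ii) $N(\epsilon,\mathcal F,\rho_k)\le C[1+(2^k/\epsilon)^\beta]$ for some $\beta\in(0,\alpha)$ and all $\epsilon>0$, $k\ge0$.

These assumptions do not suffice.

**Example 3.7.** Let $\mathcal F=\{0,f_1,f_2,\dots\}$, where
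$$
f_k(\lambda)=\frac2\pi\,k^{-1/\alpha}\cos(2^k\lambda).
$$
The only nonzero entry of $\mathbf a(f_k)$ is $k^{-1/\alpha}$, in position $2^k$. So (i) holds. The pseudo-metric $\rho_k$ vanishes on $\mathcal F\setminus\{f_k\}$, so $N(\epsilon,\mathcal F,\rho_k)\le2$ and (ii) holds. Moreover, $\mathcal F$ is compact in the uniform norm, and $\mathbf a(\mathcal F)$ is compact in $\ell^\alpha\log\ell$.

For every $m$, however,
$$
\sup_{f\in\mathcal F}|Q_n(\mathbf a(f))|\ge\max_{k\le m}k^{-1/\alpha}|Z_{n,2^k}|\Longrightarrow\max_{k\le m}k^{-1/\alpha}|Y_{2^k}| .
$$
For every $x>0$ we have $\sum_kP(|Y_1|>xk^{1/\alpha})=\infty$. By the Borel–Cantelli lemma, the right-hand side tends to infinity a.s. as $m\to\infty$. Thus the supremum on the left tends to infinity in probability. The same is true for $\widetilde Q_n$, because $(\Gamma_n)$ is tight. Both assertions in (3.3) fail, and the proposed limits are a.s. unbounded.

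By Remark 3.6, any correct version must restrict the envelope. Once this is done, one net in each block is enough.

**Theorem 3.8.** *Let $\alpha\in[1,2)$ and $\mathcal F\subset L^2[0,\pi]$, and put $A_j=\sup_{f\in\mathcal F}|a_j(f)|$. Assume that*

(i′) $\sum_{j\ge1}\big(A_j\log^2(1+j)\big)^\alpha<\infty$;

(ii′) $N(2^{-k},\mathcal F,\rho_k)\le K2^{Kk}$ *for some constant $K$ and all $k\ge0$.*

*Then (3.3) holds in $\mathbb C(\mathcal F)$, and the limits are sample-continuous.*

Condition (ii′) follows from (ii), with no upper restriction on $\beta$.

**Proof.** Take $p=3/4$, and put
$$
D_{n,k}(f)=\sum_{j\in B_k}a_j(f)Z'_{n,j},\qquad M_k=\Big(\sum_{j\in B_k}A_j^\alpha\Big)^{1/\alpha}.
$$
Let $\mathcal G_k\subset\mathcal F$ be a net as in (ii′). For each $f\in\mathcal F$ there is a $g\in\mathcal G_k$ with $|a_j(f)-a_j(g)|\le4^{-k}$ for all $j\in B_k$. Hence
$$
\|D_{n,k}\|_{\mathcal F}\le\max_{g\in\mathcal G_k}|D_{n,k}(g)|+4^{-k}\sum_{j\in B_k}|Z'_{n,j}| .
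$$
Apply (2.5) to the maximum, and with $N=1$ to each $Z'_{n,j}$. Since $x\mapsto x^p$ is subadditive and $2^k4^{-kp}=2^{-k/2}$,
$$
\sup_nE\|D_{n,k}\|_{\mathcal F}^p\le C\,[(k+1)M_k]^p+C\,2^{-k/2}. \tag{3.4}
$$
By (i′), the numbers $u_k=(k+1)^2M_k$ form a sequence in $\ell^\alpha$. Hölder's inequality gives
$$
\sum_k[(k+1)M_k]^p\le\Big(\sum_ku_k^\alpha\Big)^{p/\alpha}\Big(\sum_k(k+1)^{-p\alpha/(\alpha-p)}\Big)^{1-p/\alpha}<\infty,
$$
because $p\alpha/(\alpha-p)=3\alpha/(4\alpha-3)>1$. So the right-hand side of (3.4) is summable in $k$. Since $T_{n,k}(\mathbf a(f))=\sum_{l\ge k}D_{n,l}(f)$, condition (3.1) holds. Lemma 3.2 and (2.2) complete the proof. ∎

**Remark 3.9.** The gap in [3] is the first term of the chaining bound, written there as $N(\epsilon_{k,0},\mathcal F,\rho_k)\,p_{k,0}$, which is never estimated. To bound it by the tail estimate used for the other terms, one needs at least
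$$
\sum_k2^{\alpha\theta k}\,N(2^{-\gamma k},\mathcal F,\rho_k)\,\sup_{f\in\mathcal F}\sum_{j\in B_k}|a_j(f)|^\alpha<\infty
$$
for some $\theta,\gamma>0$. This implies (i′), since approximation by a net gives
$$
M_k^\alpha\le C\,N(2^{-\gamma k},\mathcal F,\rho_k)\sup_{f\in\mathcal F}\sum_{j\in B_k}|a_j(f)|^\alpha+C\,2^{-\alpha\gamma k}.
$$
Thus Theorem 3.8 covers every class for which the argument of [3] can be completed in this way.

Condition (i′) differs from the necessary condition (3.2) only by a logarithmic factor. We do not determine the best such factor, but for $\alpha>1$ some factor is needed. Indeed, the class of all functions $\sum_{k\ge1}\pm k^{-1}\cos(2^k\lambda)$ satisfies (i), (ii) and (3.2). The supremum of $|Q_n|$ over this class is $\frac\pi2\sum_kk^{-1}|Z_{n,2^k}|$, which tends to infinity in probability by Lemma 3.1.

**Example 3.10.** Since $\rho_k(f,g)\le2^{k+1}\|f-g\|_1$, condition (ii′) holds whenever the $L^1$ covering numbers of $\mathcal F$ grow polynomially. This includes the Hölder families of [3], Example 3.8, with any exponents, and uniformly bounded VC classes of any index.

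For the indicators $I_{[0,x]}$, $0\le x\le\pi$, we also have $A_j\le1/j$, so (i′) holds when $\alpha>1$. This recovers the i.i.d. case of the functional limit theorem in [8].

## 4. The linear process case

Write $\psi=\psi(e^{-i\lambda})=\sum_j\psi_je^{-ij\lambda}$, and define the remainder
$$
R_n=I_{n,X}-|\psi|^2I_{n,\varepsilon}.
$$
We assume that
$$
\sum_{j\in\mathbb Z}|\psi_j|\,|j|^{2/\alpha}<\infty. \tag{4.1}
$$
This is the filter condition of [3] without its logarithmic factor. In this section $\|\cdot\|_q$ is the norm of $L^q[0,\pi]$.

**Lemma 4.1.** *Under (4.1), $n\|R_n\|_2=O_P(n^{1/\alpha})$. Hence, for every class $\mathcal F$ that is bounded in $L^2[0,\pi]$,*
$$
nb_n^{-1}\sup_{f\in\mathcal F}\Big|\int_0^\pi fR_n\,d\lambda\Big|\stackrel{P}{\longrightarrow}0 .
$$

**Proof.** Fix $p$ with $\alpha/(1+\alpha)<p<\min(\alpha,1)$. By Hölder's inequality,
$$
\sum_j|\psi_j|^p|j|^{p/\alpha}\le\Big(\sum_j|\psi_j||j|^{2/\alpha}\Big)^p\Big(\sum_{j\ne0}|j|^{-p/(\alpha(1-p))}\Big)^{1-p}<\infty. \tag{4.2}
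$$
In particular, the series defining $X_t$ converges absolutely a.s.

Consider a sum $U(\lambda)=\sum_{t\in I}\pm\varepsilon_te^{-i\lambda t}$, where $I$ has at most $m$ elements. Given the moduli $|\varepsilon_t|$, the fourth moment of $|U(\lambda)|$ is at most $3(\sum_I\varepsilon_t^2)^2$. Also, by (A.1) below,
$$
P\Big(\sum_I\varepsilon_t^2>x^2\Big)\le mE\min(1,\varepsilon_1^2/x^2)\le Cmx^{-\alpha}.
$$
Jensen's inequality, followed by integration of this tail bound, gives
$$
E\|U\|_4^p\le CE\Big(\sum_I\varepsilon_t^2\Big)^{p/2}\le Cm^{p/\alpha}. \tag{4.3}
$$

We use the usual decomposition, as in [3, 10]:
$$
\sum_{t=1}^nX_te^{-i\lambda t}=\psi L_n+K_n,\qquad L_n=\sum_{t=1}^n\varepsilon_te^{-i\lambda t},\qquad K_n=\sum_j\psi_je^{-i\lambda j}U_{n,j}.
$$
Here $U_{n,j}=\sum_{t=1-j}^{n-j}\varepsilon_te^{-i\lambda t}-L_n$ has at most $2|j|$ terms after cancellation. By (4.3), $\|L_n\|_4=O_P(n^{1/\alpha})$. By (4.3) and (4.2), $\sup_nE\|K_n\|_4^p<\infty$. Since $nR_n=|\psi L_n+K_n|^2-|\psi L_n|^2$,
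$$
n\|R_n\|_2\le2\|\psi\|_\infty\|L_n\|_4\|K_n\|_4+\|K_n\|_4^2=O_P(n^{1/\alpha}).
$$
The second assertion follows from the Cauchy–Schwarz inequality, as $n^{1/\alpha}/b_n\to0$. ∎

**Corollary 4.2.** *Assume (4.1), and let $\mathcal F$ be bounded in $L^2[0,\pi]$. Suppose that $\{f|\psi|^2:f\in\mathcal F\}$ satisfies the hypotheses of Corollary 3.5 or of Theorem 3.8. Then, in $\mathbb C(\mathcal F)$,*
$$
\begin{aligned}
W_n(f):=nb_n^{-1}\,[J_{n,X}(f)-a_0(f|\psi|^2)\gamma_{n,\varepsilon}(0)]&\Longrightarrow2Y(\mathbf a(f|\psi|^2)),\\
(n/\log n)^{1/\alpha}\,[J_{n,X}(f)/\gamma_{n,\varepsilon}(0)-a_0(f|\psi|^2)]&\Longrightarrow2\widetilde Y(\mathbf a(f|\psi|^2)).
\end{aligned}
$$

**Proof.** By (2.2) and Lemma 4.1, $W_n(f)=2Q_n(\mathbf a(f|\psi|^2))+o_P(1)$, uniformly on $\mathcal F$. The second process equals $W_n/\Gamma_n$. Condition (3.1) was verified in the proofs of Theorems 3.4 and 3.8, so Lemma 3.2 applies. ∎

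**Remark 4.3.** The self-normalized statement in [3], Corollary 4.3, has to be read with the denominator $\gamma_{n,\varepsilon}(0)$, as above. Indeed, $J_{n,X}/\gamma_{n,X}(0)$ is unchanged when the filter is rescaled, while the centering is not.

The version with denominator $\gamma_{n,X}(0)$ also follows. Put $\Psi=\sum_j\psi_j^2>0$ and $c(f)=a_0(f|\psi|^2)/(\pi\Psi)$. By (4.2), the sequence $a_j(|\psi|^2)=\pi\sum_i\psi_i\psi_{i+j}$ lies in $\ell^\alpha$. So the constant function $1$ can be added to $\mathcal F$ without affecting (3.1). From $J_{n,X}(1)=\pi\gamma_{n,X}(0)$ we obtain
$$
(n/\log n)^{1/\alpha}\Big[\frac{J_{n,X}(f)}{\gamma_{n,X}(0)}-\pi c(f)\Big]=\frac{W_n(f)-c(f)W_n(1)}{\Psi\Gamma_n+o_P(1)}\Longrightarrow\frac2\Psi\,\widetilde Y\big(\mathbf a((f-c(f))|\psi|^2)\big).
$$

## Appendix

Integrating (2.1) gives two bounds. For $r>\alpha$ and real $u$,
$$
E\min(1,|u\varepsilon_1|^r)=\int_0^1P(|u\varepsilon_1|>y^{1/r})\,dy\le C|u|^\alpha. \tag{A.1}
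$$
For the truncated variables,
$$
E|\xi_1|^\alpha\le1+C\int_1^{n\log n}\frac{dy}y\le C\log n. \tag{A.2}
$$

**Lemma A.1.** *Let $r>\alpha$. For all $n\ge3$, $\mathbf a\in\ell^\alpha$ and $x>0$,*
$$
P(S_{n,r}(\mathbf a)>x)\le C_{\alpha,r}\,x^{-\alpha}\|\mathbf a\|_\alpha^\alpha .
$$
*Consequently (2.4) holds.*

**Proof.** For nonnegative variables, $P(\sum_iU_i>1)\le\sum_iE\min(1,U_i)$. In each term below we bound $|\xi_t|$ by $|\varepsilon_t|$ and apply (A.1) conditionally on $\xi_s$:
$$
P(S_{n,r}(\mathbf a)>x)\le\sum_{1\le s<t\le n}E\min\Big(1,\Big|\frac{a_{t-s}\xi_s\xi_t}{xb_n}\Big|^r\Big)\le\frac{C\,E|\xi_1|^\alpha}{x^\alpha\,n\log n}\sum_{1\le s<t\le n}|a_{t-s}|^\alpha .
$$
Each lag occurs at most $n$ times, so (A.2) gives the tail bound. Integrating it against $px^{p-1}\,dx$, with the probability also bounded by $1$, gives (2.4). ∎

The next proof uses Bonami's inequality ([2]; see also [6], Chapter 3). For independent symmetric signs $\eta_t$, real numbers $c_{st}$ and $q\ge2$, it states that
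$$
\Big(E\Big|\sum_{s<t}c_{st}\eta_s\eta_t\Big|^q\Big)^{1/q}\le(q-1)\Big(\sum_{s<t}c_{st}^2\Big)^{1/2}.
$$
For $q=2$ this is just orthogonality. That is the only case needed outside Theorem 3.8.

**Lemma A.2.** *Inequality (2.5) holds.*

**Proof.** Let $E'$ denote expectation given the moduli $|\varepsilon_t|$. Conditionally, each $Q_n'(\mathbf a)$ with $\mathbf a\in\mathcal G$ is a quadratic form in independent signs. Its coefficients have Euclidean norm at most $S_{n,2}(\mathbf A)$. Take $q=2+\log N$. Then
$$
\Big(E'\max_{\mathcal G}|Q_n'|^p\Big)^{1/p}\le\Big(\sum_{\mathbf a\in\mathcal G}E'|Q_n'(\mathbf a)|^q\Big)^{1/q}\le e\,(1+\log N)\,S_{n,2}(\mathbf A).
$$
Raise this to the power $p$, take expectations, and use (2.4) with $r=2$. ∎

We close with a direct verification of the known Lemma 3.1 for stable innovations. A reader who accepts [5] may omit it.

**Proof of Lemma 3.1.** Put $\tau=b_n^{1/2}$ and $q=P(|\varepsilon_1|>\tau)$, so that $nq^2\le C/\log n$. Let $L=\{1\le t\le n:|\varepsilon_t|>\tau\}$, and let $\mathcal H$ be the $\sigma$-field generated by $L$ and $(\varepsilon_s)_{s\in L}$. Let $D$ be the event that $L\subset(m,n-m]$ and that distinct points of $L$ are more than $2m$ apart. Then $D\in\mathcal H$, and $P(D^c)\le2mq+2mnq^2\to0$.

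By (A.1), $E\varepsilon_1^2I_{\{|\varepsilon_1|\le\tau\}}\le C\tau^{2-\alpha}$. The terms of $Z_{n,j}$ with both indices outside $L$ are orthogonal, so their sum has variance at most $Cnb_n^{-2}\tau^{4-2\alpha}=C/\log n$. The terms of $\Gamma_n$ with index outside $L$ have total mean at most $C(\tau n^{-1/\alpha})^{2-\alpha}\to0$. Up to $o_P(1)$, we may therefore replace $\Gamma_n$ and $Z_{n,j}$, $j\le m$, by
$$
\Gamma_n^*=n^{-2/\alpha}\sum_{s\in L}\varepsilon_s^2,\qquad Z_{n,j}^*=b_n^{-1}\sum_{s\in L}\varepsilon_s(\varepsilon_{s-j}+\varepsilon_{s+j}).
$$

Given $\mathcal H$, on the event $D$, the $2m|L|$ variables $\varepsilon_{s\pm j}$ are independent. Each has the law of $\varepsilon_1$ conditioned on $|\varepsilon_1|\le\tau$, whose characteristic function is within $2q$ of $e^{-|u|^\alpha}$. With $V_n=b_n^{-\alpha}\sum_{s\in L}|\varepsilon_s|^\alpha$, it follows that on $D$,
$$
\Big|E\big[e^{i\sum_{j=1}^m\theta_jZ^*_{n,j}}\,\big|\,\mathcal H\big]-e^{-2V_n\sum_{j=1}^m|\theta_j|^\alpha}\Big|\le4m|L|q .
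$$
The right-hand side has mean $4mnq^2\to0$.

By (2.3), with probability tending to one,
$$
V_n=b_n^{-\alpha}\sum_{t=1}^n|\varepsilon_t|^\alpha I_{\{\tau<|\varepsilon_t|\le b_n\}}.
$$
The mean of this sum is asymptotic to $\alpha c_\alpha\log(b_n/\tau)/\log n\to c_\alpha/2$. Its variance is at most $C/\log n$, by (A.1) with $r=2\alpha$. Hence $V_n\to c_\alpha/2$ in probability.

Finally, $P(\varepsilon_1^2>x)\sim c_\alpha x^{-\alpha/2}$. The classical limit theorem for i.i.d. positive summands with such a tail ([7], Section XIII.6) gives $\Gamma_n\Rightarrow Y_0$, with $Y_0$ positive $\alpha/2$-stable. Since $\Gamma_n^*$ is $\mathcal H$-measurable,
$$
Ee^{i\theta_0\Gamma_n^*+i\sum_{j=1}^m\theta_jZ^*_{n,j}}\longrightarrow Ee^{i\theta_0Y_0}\prod_{j=1}^me^{-c_\alpha|\theta_j|^\alpha}.
$$
This is the asserted limit. ∎
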